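\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dlog}{dlog}

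\begin{document}

\title{On the torsion order of bidegree hypersurfaces\\ and the Tsen--Lang bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $X\subset\PP^m\times\PP^n$ be a very general complex complete intersection of $r$ hypersurfaces of bidegree $(d,p)$, with $d$ large. By the Tsen--Lang theorem, $X\to\PP^m$ has a rational section once $n\geq rp^m$. We show that this bound also governs the diagonal: $p$ divides the torsion order of $X$ for $rp\le n<rp^m$, and does not divide it for $n\geq rp^m+O((p-1)^m)$. This extends Schreieder's theorem on quadric bundles to all primes and all codimensions. In particular, very general cubic hypersurface bundles of large degree over $\PP^m$ have no decomposition of the diagonal for $3\le n\leq 3^m$. For fixed $d\geq 2p+1$ we show that the threshold has order of magnitude $m^d$. In all cases there are examples over $\QQ$.
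\end{abstract}

\tableofcontents

\section{Introduction}

The torsion order $\Tor(X)$ of a smooth projective variety $X$ is the least positive multiple of its diagonal that can be decomposed. It equals one if $X$ is stably or retract rational, and it divides the degree of every unirational parametrisation of $X$. The subject of this article is the torsion order of a complete intersection
\[
X\subset\PP^m\times\PP^n
\]
of $r$ hypersurfaces of bidegree $(d,f)$. We regard $X$ as a family of complete intersections in $\PP^n$ parametrised by $\PP^m$. If $n\geq rf$, the general fibre is Fano, and Roitman's bound \cite{Roitman,CL}, applied to the generic fibre, shows that $\Tor(X)$ divides $(f!)^r$. Fiammengo and L\"uders \cite{FL} raise the problem of studying this number for bidegree hypersurfaces.

For quadric bundles of large degree the answer is known. If $r=1$ and $f=2$, the Tsen--Lang theorem shows that $X$ is rational for $n\geq 2^m$. Conversely, Schreieder \cite{SchDuke,SchJAMS} proved that for $2\leq n<2^m$ a very general $X$ of large degree $d$ has even torsion order. The case of quadric surface bundles over $\PP^2$ goes back to Hassett--Pirutka--Tschinkel \cite{HPT}.

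Schreieder's proof rests on the fact that a Pfister quadric in $2^m$ variables splits a symbol of length $m$. For odd primes $p$ he introduced Fermat--Pfister forms of degree $p$, which split symbols modulo $p$ \cite{SchTor}. These still have $2^m$ variables, while the Tsen--Lang bound in degree $p$ is $p^m$. The problem of splitting symbols by forms in many variables is also studied in \cite{KM}.

Cubic surface bundles are treated in \cite{KO,FL}, and cubic threefold bundles in \cite{NO,FL}. Complete intersections in products of projective spaces are treated by Lange--Zhang \cite{LZ} and, with binary and cubic norm constructions, by Liang--Xu \cite{LX}. Hotchkiss \cite{Hot} and B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} have recently settled the stable rationality problem for very general hypersurfaces of degree at least four in projective space. Their obstruction is $2$-torsion. We know of no earlier result that determines, for an odd prime $p$, the fibre dimension at which $p$-torsion disappears.

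Our main result does this in fibre degree $p$, for every prime and every codimension. Throughout, $p$ is a prime, $m,r\geq1$, and $k$ is an uncountable algebraically closed field of characteristic $0$ or $p$. We put $\rho:=r(p-1)$.

\begin{theorem}\label{thm:main}
Let $d\geq(p-1)m+2$ and $n\geq rp$. Let $X\subset\PP^m_k\times\PP^n_k$ be a very general complete intersection of $r$ hypersurfaces of bidegree $(d,p)$.
\begin{enumerate}
\item[(i)] If $n\leq r(p^m+p)-3$, then $p$ divides $\Tor(X)$. In particular, $X$ is not retract rational, and every unirational parametrisation of $X$ has degree divisible by $p$.
\item[(ii)] If
\[
n\ \geq\ \rho+r\sum_{e=1}^{p}\binom{\rho+p-e-1}{p-e}e^m ,
\]
then $\Tor(X)$ divides $((p-1)!)^r$, and is therefore prime to $p$.
\end{enumerate}
For fixed $p$ and $r$, both bounds are $rp^m+O((p-1)^m)$.
\end{theorem}

Part (i) covers the whole range $rp\le n<rp^m$, in which the Tsen--Lang theorem does not provide a rational section. Unless $(p,r)=(2,1)$, it also covers some cases in which there is a section. For families of intersections of quadrics, the gap between (i) and (ii) does not depend on $m$. For cubic bundles we obtain the following picture.

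\begin{corollary}\label{cor:cubic}
Let $X\subset\PP^m_\CC\times\PP^n_\CC$ be a very general hypersurface of bidegree $(d,3)$, where $d\geq2m+2$ and $n\geq3$. Then
\[
\begin{array}{ll}
\Tor(X)=6 &\text{if } n<2^m,\\[2pt]
\Tor(X)\in\{3,6\} &\text{if } n\leq 3^m,\\[2pt]
\Tor(X)\in\{1,2\} &\text{if } n\geq 3^m+2^m+2.
\end{array}
\]
\end{corollary}

If $d$ is fixed and $m$ grows, then $X$ is Fano, and sections appear long before the Tsen--Lang bound is reached. The threshold is then polynomial in $m$, and we determine its degree.

\begin{theorem}\label{thm:fixed}
Let $d\geq2p+1$, $m\geq6d$ and $n\geq rp$. Let $X\subset\PP^m_k\times\PP^n_k$ be a very general complete intersection of $r$ hypersurfaces of bidegree $(d,p)$.
\begin{enumerate}
\item[(i)] If $n\leq r\,2^d\binom{\lceil m/2\rceil-2d+1}{d}-m$, then $p$ divides $\Tor(X)$.
\item[(ii)] If $n\geq\rho+r\binom{\rho+p-1}{p-1}\binom{m+d}{d}$, then $\Tor(X)$ is prime to $p$.
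\end{enumerate}
As $m\to\infty$, the two bounds are asymptotic to $rm^d/d!$ and to $\binom{\rho+p-1}{p-1}rm^d/d!$.
\end{theorem}

The obstruction depends only on a congruence modulo a power of $p$, so it also applies to varieties over $\QQ$.

\begin{corollary}\label{cor:Q}
For all values of $p,r,m,n,d$ covered by Theorem \ref{thm:main}(i) or Theorem \ref{thm:fixed}(i), there is a smooth complete intersection $X$ of the given type over $\QQ$ such that $p$ divides $\Tor(X_\CC)$.
\end{corollary}

We now describe the method. As in the work of Koll\'ar \cite{Kollar} and Totaro \cite{Totaro}, we degenerate to characteristic $p$. There the form
\[
\sum_{c\in\{0,\dots,p-1\}^m}x^c\,y_c^p
\]
has $p^m$ variables, and it is isotropic exactly when the Milnor symbol $\{x_1,\dots,x_m\}$ vanishes modulo $p$. This form is classical, see \cite{KK,Hoffmann}. The hypersurface it defines is geometrically non-reduced, so we add a linear term and a constant term. The result is a smooth torsor under a wound unipotent group, of the kind studied by Oesterl\'e \cite{Oesterle}. A condition on the Newton polytope of the constant term forces the symbol to vanish at every place at infinity. The symbol then pairs with zero-cycles on this affine variety, and the specialisation method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} applies. No resolution or alteration is needed.

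Several ideas in this argument are borrowed. The use of a top-degree symbol that vanishes along the boundary is due to Schreieder \cite{SchDuke,SchJAMS}. The use of open subsets of the special fibre follows Lange--Schreieder \cite{LS}. For Theorem \ref{thm:fixed} we turn the normal directions of a subvariety into fibre variables, as is done for quartics in \cite{BBPZ}.

\begin{remark}
The main open problem of the subject, the stable irrationality of very general cubic hypersurfaces of dimension at least four, is not solved here. Its obstruction would have to be $2$-torsion, and we do not determine the $2$-part of the torsion order in Corollary \ref{cor:cubic} for $n\geq2^m$. Our degree bounds also exclude the open cases of bidegree $(2,2)$ in \cite{FL}.
\end{remark}

Section \ref{sec:obstruction} sets up the obstruction, and Section \ref{sec:reference} constructs the special fibres. The degenerations are carried out in Sections \ref{sec:large} and \ref{sec:fixed}. Section \ref{sec:upper} contains the upper bounds, and Section \ref{sec:applications} deduces the statements above.

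\section{An obstruction in characteristic \texorpdfstring{$p$}{p}}\label{sec:obstruction}

\subsection{The torsion order}

\begin{definition}
Let $X$ be a smooth projective variety over an algebraically closed field $\Omega$, and let $\delta_X\in\CH_0(X_{\Omega(X)})$ be the class of its generic point. The \emph{torsion order} $\Tor(X)$ is the order of $\delta_X$ in the cokernel of $\CH_0(X)\to\CH_0(X_{\Omega(X)})$. We agree that every prime divides $\infty$.
\end{definition}

Thus $X$ has a decomposition of the diagonal if and only if $\Tor(X)=1$. We use the following standard facts, see \cite{CL,SchTor,LS}.
\begin{itemize}
\item The torsion order is unchanged by extensions of algebraically closed fields.
\item It equals one if $X$ is retract rational.
\item It divides the degree of every dominant rational map $\PP^{\dim X}\dashrightarrow X$.
\end{itemize}

\subsection{Symbols and initial forms}

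Let $\FF$ be an algebraic closure of $\FF_p$. Elements $t_1,\dots,t_\sigma$ of a field $L$ of characteristic $p$ are \emph{$p$-independent} if the monomials $t^c$ with $c\in\{0,\dots,p-1\}^\sigma$ are linearly independent over $L^p$. Equivalently, $dt_1\wedge\dots\wedge dt_\sigma\neq0$ in $\Omega^\sigma_{L/\FF_p}$. Such elements are algebraically independent over $\FF_p$; see \cite[\S26]{Matsumura} for both facts.

We need two results on Milnor $K$-theory.
\begin{enumerate}
\item[(K1)] For every field $L$ of characteristic $p$, the map $\dlog\colon K^M_\sigma(L)/p\to\Omega^\sigma_{L/\FF_p}$ is injective. This is the theorem of Bloch--Kato and Gabber \cite[Thm.~2.1]{BK}. Hence $\{t_1,\dots,t_\sigma\}$ is nonzero modulo $p$ if and only if the $t_i$ are $p$-independent.
\item[(K2)] Let $L$ be the function field of an integral curve over any field $K$, and let $\beta\in K^M_{\sigma+1}(L)$. Then $\sum_vN_{\kappa(v)/K}\,\partial_v\beta=0$, where $v$ runs through the places of $L/K$. This is Weil reciprocity, see \cite[\S\S1--2]{Rost}.
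\end{enumerate}

Let $v$ be a discrete valuation on a field $L\supset\FF$, with valuation ring $\cO_v$, uniformiser $\pi$ and residue field $\kappa$. Let $T$ be an indeterminate. The \emph{initial form} of $a=\pi^ju$, where $u\in\cO_v^\times$, is
\[
\ini(a):=\bar u\,T^j\in\kappa(T)^\times .
\]
The map $\ini$ is multiplicative. If a finite sum has larger valuation than the minimum of the valuations of its terms, then the initial forms of the terms of minimal valuation add up to zero.

\begin{lemma}\label{lem:residue}
Let $t_1,\dots,t_\sigma\in L^\times$, and suppose that $\ini(t_1),\dots,\ini(t_\sigma)$ are not $p$-independent in $\kappa(T)$. Then $\partial_v\{g,t_1,\dots,t_\sigma\}=0$ in $K^M_\sigma(\kappa)/p$ for every $g\in L^\times$.
\end{lemma}

\begin{proof}
The residue of a symbol is computed by multilinearity from the valuations of its entries and the residue classes of their unit parts. These data are the same for $a\in L^\times$ as for $\ini(a)$ with respect to the $T$-adic valuation. Therefore
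\[
\partial_v\{g,t_1,\dots,t_\sigma\}=\partial_T\{\ini(g),\ini(t_1),\dots,\ini(t_\sigma)\}.
\]
The symbol on the right vanishes modulo $p$ by (K1).
\end{proof}

\begin{definition}\label{def:confined}
Let $E$ be a nonempty affine $\FF$-scheme of finite type, and let $t=(t_1,\dots,t_\sigma)\colon E\to\Gm^\sigma$ be a smooth morphism, where $\sigma\geq1$. The pair $(E,t)$ is \emph{confined} if the following holds. For every discretely valued field $(L,v)$ containing $\FF$, every point $P\in E(L)$ for which $\ini(t_1(P)),\dots,\ini(t_\sigma(P))$ are $p$-independent lies in $E(\cO_v)$.
\end{definition}

This condition takes the place of properness in the following variant of Merkurjev's pairing \cite{Merkurjev}.

\begin{lemma}\label{lem:pairing}
Let $(E,t)$ be confined and let $K\supset\FF$ be a field. Then
\[
[P]\longmapsto N_{\kappa(P)/K}\{t_1(P),\dots,t_\sigma(P)\}
\]
induces a homomorphism $\Phi\colon\CH_0(E_K)\to K^M_\sigma(K)/p$.
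\end{lemma}

\begin{proof}
Let $C\subset E_K$ be an integral closed curve with function field $L$, and let $g\in L^\times$. We apply (K2) to $\{g,t_1,\dots,t_\sigma\}$.

At a place $v$ with centre on $C$ the $t_i$ are units, and the residue is $v(g)\{\bar t_1,\dots,\bar t_\sigma\}$. These places are the closed points of the normalisation of $C$. Together they contribute $\Phi(\operatorname{div}g)$.

If $v$ has no centre on $C$, then the tautological point of $E(L)$ does not lie in $E(\cO_v)$. By Definition \ref{def:confined} and Lemma \ref{lem:residue}, the residue at $v$ vanishes modulo $p$. Hence $\Phi(\operatorname{div}g)=0$.
\end{proof}

\begin{proposition}\label{prop:specialisation}
Let $R$ be a complete discrete valuation ring with residue field $\FF$ and fraction field $K$, and let $X$ be a smooth projective geometrically integral $K$-variety. Let $\cU$ be a smooth separated $R$-scheme of finite type whose generic fibre is isomorphic to an open subset of $X$. If the special fibre $E$ of $\cU$ is part of a confined pair $(E,t)$, then $p$ divides $\Tor(X_{\bar K})$.
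\end{proposition}

\begin{proof}
Suppose that $e\cdot\delta_{X_{\bar K}}$ is the base change of a zero-cycle $z$ on $X_{\bar K}$. We must show that $p\mid e$. The cycle $z$ and this relation are defined over a finite extension of $K$. Replacing $R$ by its integral closure in that extension does not change $E$, so we may assume that they are defined over $K$. Restricting to $\cU_K$ gives
\[
e\cdot\delta_X=z_{K(X)}\quad\text{in }\CH_0(\cU_{K(X)}).
\]

Let $\eta$ be a generic point of $E$ and put $A:=\cO_{\cU,\eta}$. This is a discrete valuation ring, flat over $R$, with fraction field $K(X)$ and residue field $\kappa(\eta)$. Consider the specialisation map \cite[\S20.3]{Fulton} of the $A$-scheme $\cU_A$,
\[
\CH_0(\cU_{K(X)})\longrightarrow\CH_0(E_{\kappa(\eta)}).
\]
It sends a cycle to the special fibre of its closure. The closure of $\delta_X$ is the tautological section, so $\delta_X$ specialises to the tautological point $\delta_\eta\in E(\kappa(\eta))$. By flatness, $z_{K(X)}$ specialises to the base change of a zero-cycle $z_0$ on $E$. Thus $e\cdot\delta_\eta=(z_0)_{\kappa(\eta)}$.

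Now apply Lemma \ref{lem:pairing}. Every element of $\FF^\times$ is a $p$-th power, so $\Phi$ vanishes on $(z_0)_{\kappa(\eta)}$. We obtain
\[
e\cdot\{t_1,\dots,t_\sigma\}=0\quad\text{in }K_\sigma^M(\kappa(\eta))/p .
\]
Since $t$ is smooth, $dt_1\wedge\dots\wedge dt_\sigma$ is nonzero at $\eta$. So the symbol is nonzero, and $p\mid e$.
\end{proof}

\subsection{Very general complete intersections}

We call a complete intersection in $\PP^m_k\times\PP^n_k$ \emph{very general} if the coefficients of its equations are algebraically independent over the prime field. This holds outside a countable union of proper closed subsets of the parameter space. All bidegrees below have positive entries, and all complete intersections have positive dimension. They are therefore geometrically connected, and very general ones are smooth.

From now on, $R$ denotes the ring of Witt vectors $W(\FF)$ with uniformiser $\varpi=p$ if $\operatorname{char}k=0$, and the ring $\FF[[\varpi]]$ if $\operatorname{char}k=p$. Its fraction field is denoted by $K$.

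\begin{lemma}\label{lem:verygeneral}
Let $H_1,\dots,H_r$ be bihomogeneous forms on $\PP^m\times\PP^n$ with coefficients in the subring of $R$ generated by $\varpi$, and let $e\geq1$. Suppose that $p\mid\Tor(X_{\bar K})$ for every smooth complete intersection
\[
X=\{H_1+\varpi^eG_1=\dots=H_r+\varpi^eG_r=0\}\subset\PP^m_K\times\PP^n_K,
\]
where $G_i$ has coefficients in $R$ and the same bidegree as $H_i$. Then $p$ divides the torsion order of a very general complete intersection of these bidegrees over $k$. If $\operatorname{char}k=0$, there is also a smooth complete intersection $X$ of these bidegrees over $\QQ$ with $p\mid\Tor(X_\CC)$.
\end{lemma}

\begin{proof}
Since $R$ is uncountable, we can choose the coefficients of the $G_i$ algebraically independent over the subfield generated by $\varpi$. The coefficients of the equations of $X$ are then algebraically independent over the prime field. So $X_{\bar K}$ and any very general complete intersection over $k$ are base changes of the same variety over an algebraically closed field. They therefore have the same torsion order.

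In characteristic zero, the tuples $(H_i+p^eG_i)_i$ in which the $G_i$ have integer coefficients are Zariski dense in the parameter space. One of them defines a smooth complete intersection $X$ over $\QQ$, and $\Tor(X_\CC)=\Tor(X_{\bar\QQ})=\Tor(X_{\bar K})$.
\end{proof}

\section{The reference varieties}\label{sec:reference}

All confined pairs in this article come from the following criterion.

\begin{proposition}\label{prop:wound}
Let $\sigma\geq1$, let $C,P\subset\ZZ^\sigma$ be finite sets, and let $c_0\in C$ and $l\in\ZZ^\sigma$. Assume that:
\begin{enumerate}
\item[(a)] the elements of $C$ are pairwise incongruent modulo $p$;
\item[(b)] no element of $P$ is congruent modulo $p$ to an element of $C$;
\item[(c)] the point $\nu:=(pl-c_0)/(p-1)$ lies in the interior of $\conv(P)\subset\RR^\sigma$.
\end{enumerate}
Let $E\subset\Gm^\sigma\times\Aa^C$ be the hypersurface over $\FF$ with equation
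\begin{equation}\label{eq:wound}
\sum_{c\in C}t^cy_c^p+\sum_{b\in P}t^b+t^ly_{c_0}=0 .
\end{equation}
Then $(E,t)$ is confined.
\end{proposition}

\begin{proof}
The derivative of \eqref{eq:wound} with respect to $y_{c_0}$ is the unit $t^l$. Hence $t\colon E\to\Gm^\sigma$ is smooth, and it is clearly surjective.

Let $(t,y)\in E(L)$ be a point over a discretely valued field such that the $\ini(t_i)$ are $p$-independent. Put $w:=(v(t_1),\dots,v(t_\sigma))$ and
\[
\Sigma:=\sum_{c\in C}t^cy_c^p+\sum_{b\in P}t^b .
\]
Let $\gamma$ be the least valuation of a term of $\Sigma$. It is finite because $P\neq\emptyset$.

We claim that $v(\Sigma)=\gamma$. Choose a set of representatives of $\ZZ^\sigma/p\ZZ^\sigma$ that contains $C$, and write $\Sigma=\sum_qt^qY_q^p$, where $q$ runs through this set. By (a) and (b), we have $Y_q=y_q$ for $q\in C$. For the other $q$ we have
\[
Y_q=\sum_{b\in P,\ b\equiv q}t^{(b-q)/p}.
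\]
The $\ini(t_i)$ are algebraically independent over $\FF_p$, so the valuation of this sum is the least valuation of one of its terms. The elements $\ini(t^q)$ are linearly independent over $\kappa(T)^p$, so $v(\Sigma)=\min_qv(t^qY_q^p)$. This proves the claim.

Equation \eqref{eq:wound} now gives $\langle w,l\rangle+v(y_{c_0})=\gamma$. By the definition of $\gamma$, we also have $\langle w,c_0\rangle+p\,v(y_{c_0})\geq\gamma$. Eliminating $v(y_{c_0})$ yields $(p-1)\gamma\geq\langle w,pl-c_0\rangle$. Hence
\[
\langle w,\nu\rangle\ \leq\ \gamma\ \leq\ \min_{b\in P}\langle w,b\rangle .
\]
By (c), this forces $w=0$ and $\gamma=0$. So all $t_i$ are units, and $p\,v(y_c)\geq\gamma=0$ for all $c\in C$. The point therefore lies in $E(\cO_v)$.
\end{proof}

Next we write such a hypersurface as an open subset of an intersection of $r$ forms of degree $p$. The coefficients of these forms are prescribed by the following data.

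\begin{definition}\label{def:datum}
A \emph{base datum} of rank $s\geq1$ consists of finite sets $A,B\subset\ZZ^s$ and an element $a\in A\setminus\{0\}$ such that:
\begin{itemize}
\item $0\in A$, and the elements of $A$ are pairwise incongruent modulo $p$;
\item $B\subset p\ZZ^s$, and $a$ lies in the interior of $\conv(B)$.
\end{itemize}
A subset $S\subset A\times\{1,\dots,r\}$ is \emph{admissible} if $(a,1)\in S$ and $(0,r)\notin S$.
\end{definition}

Fix a base datum and an admissible set $S$. We use the variables
\[
x_1,\dots,x_s;\qquad u_{ij}\ \ (1\leq i\leq r,\ 1\leq j\leq p-1);\qquad w_1,\dots,w_{r-1};\qquad y_{c,i}\ \ ((c,i)\in S).
\]
There are $rp-1+|S|$ variables $u,w,y$ in total. Put $\mu_i:=u_{i1}\cdots u_{i,p-1}$ and $w_r:=-(w_1+\dots+w_{r-1})$, so that $w_r=0$ if $r=1$. For $1\le i\le r$ define
\begin{equation}\label{eq:F}
\begin{split}
F_i:={}&\mu_iw_i+\sum_{c\,:\,(c,i)\in S}x^cy_{c,i}^p+[i=1]\,x^a\mu_1y_{a,1}\\
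&+[1<i<r]\,x^a\mu_1u_{r1}+[i=r]\Bigl(\sum_{b\in B}x^b\Bigr)\Bigl(\sum_{i',j}u_{i'j}^p\Bigr).
\end{split}
\end{equation}
Here a bracket equals $1$ if its condition holds and $0$ otherwise. Each $F_i$ has integer coefficients and is homogeneous of degree $p$ in $(u,w,y)$.

Let $V$ be the affine scheme over $\ZZ$ with these coordinates on which $u_{11}=1$ and all $x_j$ and $u_{ij}$ are invertible. It is the product of a torus and an affine space. Let $t$ be the projection to the torus.

\begin{proposition}\label{prop:reference}
Let $E:=\{F_1=\dots=F_r=0\}\subset V_\FF$. The Jacobian matrix of $F_1,\dots,F_r$ has rank $r$ along $E$, and the pair $(E,t)$ is confined.
\end{proposition}

\begin{proof}
The ideal of $E$ is generated by $F_1,\dots,F_{r-1}$ and $F:=\sum_{i=1}^rF_i/\mu_i$. The function $F$ does not involve the $w_i$, and $\partial F/\partial y_{a,1}=x^a$. For $i<r$, the equation $F_i=0$ expresses $w_i$ in terms of $x,u,y$. This proves the statement on the Jacobian, and identifies $E$ with the hypersurface $F=0$ in the variables $x,u,y$. This hypersurface has the form \eqref{eq:wound}. It remains to verify the hypotheses of Proposition \ref{prop:wound}.

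Let $\epsilon_{ij}$ be the standard basis of $\ZZ^{\rho}$, with coordinates $\xi_{ij}$, and let $\theta_i:=\sum_j\epsilon_{ij}$ be the exponent of $\mu_i$. Put $H:=\{\xi\in\RR^\rho:\sum\xi_{ij}=1\}$. Forgetting $\xi_{11}$ identifies the lattice points of $\RR^s\times H$ with the characters of the torus. This identification respects affine combinations and congruences modulo $p$. In these terms,
\begin{align*}
C&=\{(c,\,p\epsilon_{11}-\theta_i):(c,i)\in S\},\qquad c_0=(a,\,p\epsilon_{11}-\theta_1),\qquad l=(a,\,\epsilon_{11}),\\
P&=\{(b,\,p\epsilon_{ij}-\theta_r):b\in B,\text{ all }i,j\}\ \cup\ \{(a,\,\theta_1+\epsilon_{r1}-\theta_i):1<i<r\}.
\end{align*}

\emph{Condition (a).} The elements of $A$ are pairwise incongruent modulo $p$, and so are $\theta_1,\dots,\theta_r$.

\emph{Condition (b).} The points in the first part of $P$ are congruent to $(0,-\theta_r)$, and $(0,r)\notin S$. For a point in the second part, the coordinates $\xi_{11}$ and $\xi_{i1}$ are both nonzero modulo $p$, with $i\neq1$. No point of $C$ has this property.

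\emph{Condition (c).} We have $\nu=(a,\theta_1/(p-1))$. Let $\lambda$ be an affine function on $\RR^s\times H$ with $\lambda(\nu)=0$ and $\lambda\geq0$ on $P$. We must show that $\lambda=0$.

The point $a$ is a convex combination of the points of $B$ with all weights positive. The vector $\theta_1/(p-1)+\theta_r$ is a convex combination of the vectors $p\epsilon_{ij}$ with $i\in\{1,r\}$, again with all weights positive. Therefore $\nu$ is a convex combination, with all weights positive, of the points of
\[
P_0:=\{(b,\,p\epsilon_{ij}-\theta_r):b\in B,\ i\in\{1,r\},\ 1\le j\le p-1\}\subset P .
\]
It follows that $\lambda$ vanishes on the affine span of $P_0$. This span is cut out by the equations $\xi_{ij}=0$ for $1<i<r$, so
\[
\lambda=\sum_{1<i<r}\ \sum_j\lambda_{ij}\xi_{ij}
\]
for some real numbers $\lambda_{ij}$. Evaluating at $(b,p\epsilon_{ij}-\theta_r)$ gives $\lambda_{ij}\geq0$. Evaluating at $(a,\theta_1+\epsilon_{r1}-\theta_i)$ gives $\sum_j\lambda_{ij}\leq0$. Hence $\lambda=0$.
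\end{proof}

\section{Reaching the Tsen--Lang bound}\label{sec:large}

We prove a more general form of Theorem \ref{thm:main}(i), in which the bidegrees may vary.

\begin{theorem}\label{thm:large}
Let $d_i\geq(p-1)m+2$ and $f_i\geq p$ for $1\leq i\leq r$, and let
\[
rp-1\leq n\leq r(p^m+p)-3 .
\]
Then $p$ divides the torsion order of a very general complete intersection of bidegrees $(d_1,f_1),\dots,(d_r,f_r)$ in $\PP^m_k\times\PP^n_k$. There is also a smooth complete intersection $X$ of these bidegrees over $\QQ$ with $p\mid\Tor(X_\CC)$.
\end{theorem}

\begin{proof}
Let $q$ be the least multiple of $p$ that exceeds $m$. Then $q\leq m+p\leq(p-1)m+2$. Let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$, and put
\[
A:=\{0,\dots,p-1\}^m,\qquad a:=(1,\dots,1),\qquad B:=\{0,qe_1,\dots,qe_m\}.
\]
Since $q>m$, this is a base datum of rank $m$. Admissible sets exist in every cardinality from $1$ to $rp^m-1$. By the assumption on $n$, we may choose one with $rp-1+|S|=n+1$.

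We take $x_1,\dots,x_m$ as affine coordinates on $\PP^m$, and $(u,w,y)$ as homogeneous coordinates on $\PP^n$. The polynomials $F_i$ of \eqref{eq:F} have degree at most $(p-1)m+2$ in $x$. Let $H_i$ be the homogenisation of $u_{11}^{f_i-p}F_i$ to a form of bidegree $(d_i,f_i)$.

Let $X$ be a smooth complete intersection over $K$ with equations $H_i+\varpi G_i$, where the $G_i$ have coefficients in $R$. The scheme $V_R$ is open in $\PP^m_R\times\PP^n_R$, and these equations define a closed subscheme of $V_R$. Its generic fibre is open in $X$, and its special fibre is the scheme $E$ of Proposition \ref{prop:reference}. By the Jacobian criterion, its smooth locus $\cU$ over $R$ contains $E$. Proposition \ref{prop:specialisation} gives $p\mid\Tor(X_{\bar K})$, and Lemma \ref{lem:verygeneral} completes the proof.
\end{proof}

\section{Keeping the degree fixed}\label{sec:fixed}

In the previous proof the degree had to grow with $m$, because the monomial $x^a$ involves all the variables. To avoid this, we use half of the coordinates on $\PP^m$ to approximate the partial products $x_1\cdots x_j$. The errors in these approximations become some of the variables $y_{c,1}$.

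\begin{theorem}\label{thm:fixedgeneral}
Let $d\geq2p+1$ and $m\geq6d$. Let $d_i\geq d$ and $f_i\geq p$ for $1\leq i\leq r$, and let
\[
rp-1\leq n\leq r\,2^d\binom{\lceil m/2\rceil-2d+1}{d}-m .
\]
Then both conclusions of Theorem \ref{thm:large} hold.
\end{theorem}

Put $s:=\lceil m/2\rceil$. We denote the affine coordinates on $\PP^m$ by
\[
x_1,\dots,x_s,\ z_2,\dots,z_{m-s+1},
\]
and set $z_1:=x_1$ and $x_{s+1}:=1$. Note that $m-s\in\{s-1,s\}$. Define
\[
h_j:=z_{j+1}-z_jx_{j+1}\qquad(1\leq j\leq m-s).
\]
The change of variables is triangular, so $x_1,\dots,x_s,h_1,\dots,h_{m-s}$ are also coordinates on $\Aa^m_\ZZ$. Modulo the $h_j$ we have $z_j=x_1\cdots x_j$ for $j\leq s$.

Every monomial in $x_1,\dots,x_s,z_2,\dots,z_s$ is thus congruent modulo the $h_j$ to a unique monomial $x^c$. Let $D\subset\ZZ^s$ be the set of exponents $c$ that arise in this way from monomials of degree at most $d$.

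\begin{lemma}\label{lem:count}
The image of $D$ in $(\ZZ/p)^s$ has at least $2^d\binom{s-2d+1}{d}$ elements.
\end{lemma}

\begin{proof}
There are $\binom{s-2d+1}{d}$ sequences $2\leq j_1<\dots<j_d\leq s$ whose consecutive terms differ by at least $3$. For each term $j$ of such a sequence choose either $x_j$ or $z_j$, and form the product. We claim that the exponents of these products are pairwise incongruent modulo $p$.

Apply the linear map $c\mapsto(c_1-c_2,\dots,c_{s-1}-c_s,c_s)$. It sends the exponent of $z_j$ to $e_j$ and the exponent of $x_j$ to $e_j-e_{j-1}$. The support of the image of a product modulo $p$ is therefore a union of blocks $\{j\}$ or $\{j-1,j\}$. No two of these blocks overlap or are adjacent, so the support determines the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedgeneral}]
Let $\one:=(1,\dots,1)\in\ZZ^s$, which is the exponent of $z_s$. The vectors $0,\one,e_1,\dots,e_s$ lie in $D$, and they are pairwise incongruent modulo $p$ because $s\geq2$. Extend them to a set $A\subset D$ of representatives of the image of $D$ modulo $p$. Put
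\[
a:=\one,\qquad B:=\{0,pe_1,\dots,pe_s,p\one\}\subset D .
\]
For small $\tau>0$, the identity $\one=\tau\sum_jpe_j+(1/p-\tau)p\one$ expresses $\one$ as a convex combination of the points of $B$. All weights are positive, including the weight of $0$. Since $B$ affinely spans $\RR^s$, we obtain a base datum of rank $s$.

Let $S_0:=\{(e_j,1):1\leq j\leq m-s\}$. As $S$ runs through the admissible sets containing $S_0$, the number $rp-2+|S\setminus S_0|$ takes every value from $rp-1$ to $r|A|+rp-3-(m-s)$. The latter number is at least $r|A|-m$. By Lemma \ref{lem:count}, we can therefore choose $S$ with $n=rp-2+|S\setminus S_0|$. We take the $u_{ij}$, the $w_i$ with $i<r$, and the $y_{c,i}$ with $(c,i)\in S\setminus S_0$ as homogeneous coordinates on $\PP^n$.

Let $\tilde F_i$ be obtained from the polynomial $F_i$ of \eqref{eq:F} in two steps. First delete the terms $x_jy_{e_j,1}^p$ indexed by $S_0$. Then replace each coefficient $x^c$, where $c\in A\cup B$, by a monomial in $x,z$ of degree at most $d$ that is congruent to it modulo the $h_j$. Put
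\[
H_1':=u_{11}^p\sum_{j=1}^{m-s}x_jh_j^p+\varpi^p\tilde F_1,\qquad H_i':=\tilde F_i\quad(2\leq i\leq r).
\]
These polynomials have degree at most $d$ in $(x,z)$, since $2p+1\leq d$. Let $H_i$ be the homogenisation of $u_{11}^{f_i-p}H_i'$ to a form of bidegree $(d_i,f_i)$.

Let $X$ be a smooth complete intersection over $K$ with equations $H_i+\varpi^{p+1}G_i$, where the $G_i$ have coefficients in $R$. The substitution
\[
h_j=\varpi\,y_{e_j,1}\qquad(1\leq j\leq m-s)
\]
defines a morphism $\phi\colon V_R\to\PP^m_R\times\PP^n_R$ that is an open immersion on generic fibres. The functions
\[
\varpi^{-p}\phi^*(H_1+\varpi^{p+1}G_1),\qquad\phi^*(H_i+\varpi^{p+1}G_i)\quad(2\leq i\leq r)
\]
are regular on $V_R$. Modulo $\varpi$ they equal $F_1,\dots,F_r$. Indeed, the $h_j$ vanish modulo $\varpi$, and the deleted terms reappear as $\varpi^{-p}x_jh_j^p=x_jy_{e_j,1}^p$.

These functions therefore define a closed subscheme of $V_R$ whose generic fibre is open in $X$ and whose special fibre is the scheme $E$ of Proposition \ref{prop:reference}. Its smooth locus over $R$ contains $E$. We conclude by Proposition \ref{prop:specialisation} and Lemma \ref{lem:verygeneral}.
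\end{proof}

\section{Upper bounds for the torsion order}\label{sec:upper}

The results of this section hold over any algebraically closed field $k$, and for every smooth member of the family. We first show that a large linear subspace in the generic fibre removes the factor $p^r$ from Roitman's bound. The argument is a variant of Roitman's \cite{Roitman}.

\begin{proposition}\label{prop:linear}
Let $n\geq rp$, and let $X\subset\PP^m_k\times\PP^n_k$ be a smooth complete intersection of $r$ hypersurfaces of bidegree $(d,p)$. Suppose that the generic fibre $Y$ of $X\to\PP^m_k$ contains a linear subspace $\Lambda\cong\PP^\rho$ defined over $k(\PP^m)$. Then $\Tor(X)$ divides $((p-1)!)^r$.
\end{proposition}

\begin{proof}
Put $L:=k(X)$ and $N:=((p-1)!)^r$. The generic point of $X$ defines an $L$-point $P$ of the closed subscheme $Y_L\subset X_L$. Choose a $k(\PP^m)$-point $o$ of $\Lambda$. We claim that $N([P]-[o])=0$ in $\CH_0(Y_L)$.

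This is clear if $P\in\Lambda_L$, so assume otherwise. Let $g_1,\dots,g_r$ be the equations of $Y$. They vanish at $P$ and on $\Lambda$. For $Q\in\Lambda$ and an indeterminate $\tau$ we can therefore write
\[
g_i(\tau P+Q)=\sum_{e=1}^{p-1}\tau^{p-e}g_{i,e}(Q),
\]
where $g_{i,e}$ is a form of degree $e$ on $\Lambda_L$. There are $\rho$ of these forms, and the product of their degrees is $N$. Their common zero locus $Z\subset\Lambda_L$ thus carries a zero-cycle of degree $N$, given by the localised top Chern class \cite[\S14.1]{Fulton}.

For a closed point $Q\in Z$, the line joining $P$ and $Q$ over $L(Q)$ lies in $Y$. Moreover, $Q$ is rationally equivalent to $o$ on $\Lambda_{L(Q)}$. So $[P]-[o]$ vanishes over $L(Q)$, and is killed by $[L(Q):L]$. Since $N$ is an integral combination of these degrees, the claim follows.

By homotopy invariance and localisation, the map $\CH_0(X)\to\CH_0(X_{k(\PP^m)})$ is surjective. Hence $[o]$ comes from $\CH_0(X)$, and so does $N\delta_X$.
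\end{proof}

We now use the Tsen--Lang theorem \cite{Lang} in the following form. Over $k(\PP^m)$, forms of degrees $e_1,\dots,e_q$ in more than $e_1^m+\dots+e_q^m$ variables have a nontrivial common zero.

\begin{lemma}\label{lem:subspace}
Let $Y\subset\PP^n_{k(\PP^m)}$ be the generic fibre of an intersection of $r$ hypersurfaces of bidegree $(d,p)$, and let $j\geq1$. Then $Y$ contains a linear subspace $\PP^j$ defined over $k(\PP^m)$ if
\[
n\geq j+r\sum_{e=1}^p\binom{j+p-e-1}{p-e}e^m
\qquad\text{or}\qquad
n\geq j+r\binom{j+p-1}{p-1}\binom{m+d}{d}.
\]
\end{lemma}

\begin{proof}
Suppose that the equations vanish on a vector subspace $W$ of dimension $i\leq j$, starting with $W=0$. We look for a nonzero vector $v$ in a fixed complement of $W$ such that they vanish on $W+\langle v\rangle$. This complement has dimension at least $n+1-j$.

For each $1\leq e\leq p$, a form of degree $p$ imposes one condition of degree $e$ on $v$ for every monomial of degree $p-e$ on $W$. There are at most $\binom{j+p-e-1}{p-e}$ such monomials. Under the first inequality, the Tsen--Lang theorem provides $v$, and we continue until $\dim W=j+1$.

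Under the second inequality, expand the $r$ equations in the monomials of degree $d$ on $\PP^m$. This gives $r\binom{m+d}d$ forms of degree $p$ over $k$. Run the same procedure for these forms over the algebraically closed field $k$. Each of them imposes at most $\sum_{e=1}^p\binom{j+p-e-1}{p-e}=\binom{j+p-1}{p-1}$ conditions on $v$, so there are more variables than conditions at every step.
\end{proof}

\section{Applications}\label{sec:applications}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fixed}]
The two statements (i) are special cases of Theorems \ref{thm:large} and \ref{thm:fixedgeneral}. The consequences for retract rationality and for unirational parametrisations follow from the properties of the torsion order recalled in Section \ref{sec:obstruction}. The two statements (ii) follow from Proposition \ref{prop:linear} and Lemma \ref{lem:subspace} with $j=\rho$. In the bound of Theorem \ref{thm:main}(ii), the term $e=p$ equals $rp^m$, and all other terms are $O((p-1)^m)$.
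\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
By Roitman's bound, $\Tor(X)$ divides $6$. We apply Theorem \ref{thm:large} with $r=1$ and $f_1=3$. For $p=3$ it gives $3\mid\Tor(X)$ when $n\leq3^m$. For $p=2$ it gives $2\mid\Tor(X)$ when $n\leq2^m-1$.

If $n\geq3^m+2^m+2$, then the generic fibre contains a line over $\CC(\PP^m)$, by Lemma \ref{lem:subspace} with $j=1$. A smooth cubic hypersurface of dimension at least two that contains a line over the ground field has a unirational parametrisation of degree two over that field \cite[Appendix~B]{CG}. Hence $X$ has one over $\CC$, and $\Tor(X)$ divides $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
This is the second conclusion of Theorems \ref{thm:large} and \ref{thm:fixedgeneral}. Explicitly, one may take any smooth complete intersection whose equations have integer coefficients and are congruent to the forms $H_i$ in the respective proof. The congruence is taken modulo $p$ in the first case and modulo $p^{p+1}$ in the second.
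\end{proof}

\end{document}
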